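\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{idefn}[ithm]{Definition}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[$B$-conjugacy classes of almost quadratic matrices]
{Singularities of closures of $B$-conjugacy classes of almost quadratic matrices}
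\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M15, 14L30. Secondary: 14M27, 14B05.}

\begin{abstract}
Let $x$ be a square matrix such that some quadratic polynomial in $x$ has
rank at most one. We prove that the closure, in the whole matrix algebra, of
the orbit of $x$ under any parabolic subgroup is normal, and has rational
singularities in characteristic zero. The conjugacy class of $x$ is in
general not spherical, and its Borel orbits can depend on arbitrarily many
parameters. We also prove that these are exactly the matrices whose
centraliser has only multiplicity-free orbit closures in the flag variety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic and let $E$
be a vector space of finite dimension $n$. The group $G=\GL(E)$ acts on
$\g=\End(E)$ by conjugation. We fix a complete flag $F$ in $E$, with
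stabiliser $B$, and we study the closures in $\g$ of the orbits of $B$ and of
the parabolic subgroups.

A nilpotent class $G\cdot x$ is spherical exactly when $x^2=0$ (see
\cite{Panyushev}). In that case it has finitely many $B$-orbits, described in
\cite{BR}, and Bender and Perrin \cite{BP} proved by Frobenius splitting that
their closures in $\g$ are normal and have rational resolutions. See also
\cite{Jacques} for the corresponding subvarieties of the flag variety. For a
semisimple matrix with two eigenvalues, normality follows from the work of
Brion \cite{Brion1,Brion2} on multiplicity-free subvarieties (see
\cite{Wyser}). All these matrices are killed by a quadratic polynomial. We
show that the same regularity holds for a larger family, where the number of
orbits is no longer finite.

\begin{idefn}
A matrix $x\in\g$ is \emph{almost quadratic} if $\rk q(x)\le 1$ for some
monic polynomial $q\in\kk[t]$ of degree $2$.
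\end{idefn}

Examples are the nilpotent matrices of Jordan type $(3,2^a,1^b)$ and the
semisimple matrices with eigenvalues of multiplicities $(a,b,1)$. For the
Jordan type $(3,2^{r-1})$, or the multiplicities $(r,r,1)$, the centraliser
has dimension $2r^2+1$ and contains the scalars, while $\dim G/B=2r^2+r$.
Every $B$-orbit in $G\cdot x$ then has codimension at least $r$. Our main
result is the following (see Theorem \ref{thm-main}).

\begin{ithm}\label{intro-main}
Let $x\in\g$ be almost quadratic and let $P$ be a parabolic subgroup of $G$.
The closure of $P\cdot x$ in $\g$ is normal. In characteristic zero it has
rational singularities, and in particular it is Cohen--Macaulay.
\end{ithm}

For nilpotent classes the hypothesis reads $\rk x^2\le1$, and it cannot be
weakened (see Corollary \ref{cor-nilp}).

A subvariety of $G/B$ is \emph{multiplicity-free} if its class is a sum of
distinct Schubert classes. Our second result characterises almost quadratic
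matrices among all matrices (see Proposition \ref{prop-mf} and Theorem
\ref{thm-converse}).

\begin{ithm}\label{intro-mf}
Let $x\in\g$. All orbit closures of the centraliser $C_G(x)$ in $G/B$ are
multiplicity-free if and only if $x$ is almost quadratic.
\end{ithm}

Together with Brion's results \cite[Theorem 1 and Section 3, Remark 3]{Brion2}
this gives the following.

\begin{icor}
Let $x$ be almost quadratic and let $V$ be an orbit closure of $C_G(x)$ in
$G/B$, for instance an orbit closure of the Levi subgroup
$\GL_a\times\GL_b\times\GL_1$. Then $V$ is arithmetically normal and
Cohen--Macaulay for every ample line bundle on $G/B$, and it degenerates
flatly to a reduced union of Schubert varieties. In characteristic zero it
has rational singularities.
\end{icor}

The positive statements are deduced from results on pairs made of a matrix
and a vector, in particular from the next one (see Theorem \ref{thm-pairs}).
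For $q=t^2$ these pairs lie in the enhanced nilpotent cone of \cite{AH}.

\begin{ithm}\label{intro-pairs}
Let $q$ be monic of degree $2$, let $y\in\g$ satisfy $q(y)=0$ and let
$m\in E$. For any parabolic subgroup $P$, the closure of $P\cdot(y,m)$ in
$\g\times E$ is normal. In characteristic zero it has rational singularities.
\end{ithm}

There are two obstacles to the existing methods. A Frobenius splitting has
only finitely many compatibly split subvarieties \cite{KM}, so no single
splitting can serve for all our orbit closures. Brion's criterion does not
require finitely many orbits, as was exploited in \cite{BF}, but it says
nothing along the $G$-orbits contained in the closure.

We proceed as follows. We first place the $B$-orbit closures of pairs $(y,m)$
in a larger family of varieties, fibred in products of linear spaces and of
cones of matrices of rank at most one. This family is stable under raising by
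minimal parabolic subgroups, and all the raising maps are birational. Next we
realise the whole closure of an orbit of pairs as a retract of an orbit
closure lying in a single homogeneous space of a larger group, where Brion's
criterion applies. Finally, we border an almost quadratic matrix to get a
matrix killed by $q$, and we recover $\overline{P\cdot x}$ as a quotient by a
one-dimensional torus. The idea of proving normality of conjugacy class
closures by writing them as quotients goes back to Kraft and Procesi
\cite{KP}. The converse statements are reduced to a computation in dimension
$4$.

We do not treat the other Lie types. We do not claim that the hypothesis of
Theorem \ref{intro-main} is necessary for normality when $x$ is not
nilpotent. In positive characteristic we leave open whether the closures in
$\g$ are Cohen--Macaulay.

\section{Multiplicity-free subvarieties}

This section collects the results of \cite{Brion2} that we need. Subvarieties
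are closed and irreducible.

\subsection{Raising}

Let $Y$ be a $B$-stable subvariety of a $G$-variety and let $P\supset B$ be a
minimal parabolic subgroup, so that $P/B\simeq\mathbb{P}^1$. The map
$P\times^BY\to PY$ is proper. We say that $P$ \emph{raises} $Y$ if $PY\neq Y$,
and we then call this map the \emph{raising map}. It is generically finite.

\begin{defn}
By descending induction on the dimension, $Y$ is called
\emph{multiplicity-free} if, for every $P$ raising $Y$, the raising map is
birational and $PY$ is multiplicity-free.
\end{defn}

This property is unchanged if we intersect $Y$ with a non-empty $G$-stable
open subset of $GY$.

\begin{thm}[{\cite[Theorem 2 and Section 3, Remark 3]{Brion2}}]\label{thm-brion}
A multiplicity-free $B$-stable subvariety of a homogeneous $G$-variety is
normal and Cohen--Macaulay. In characteristic zero it has rational
singularities.
\end{thm}

Brion considers a semisimple group and a subvariety containing no orbit of
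that group. Since $G=B\cdot\SL(E)$, a proper $B$-stable subvariety of a
homogeneous $G$-variety contains no $\SL(E)$-orbit, so his statement applies.

\subsection{Passing to the flag variety}\label{sub-flag}

Every stabiliser used below is cut out in a general linear group by
affine-linear equations. It is therefore smooth and connected, and the
corresponding orbit map is separable.

We identify $G/B$ with the variety $\Fl(E)$ of complete flags, and we write
$p_k$ for the map which forgets the subspace of dimension $k$. By
\cite[Lemma 1]{Brion2} and its proof, the following conditions on a subvariety
$V\subset G/B$ are equivalent:
\begin{enumerate}
\item the class of $V$ is a sum of distinct Schubert classes;
\item the $B$-stable subvariety $\{g\in G\mid g^{-1}B\in V\}$ of $G$ is
multiplicity-free;
\item whenever $V\to p_k(V)$ is generically finite, it is birational and
$p_k^{-1}p_k(V)$ is multiplicity-free.
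\end{enumerate}

\begin{lemma}\label{lem-transfer}
Let $z$ be a point of a $G$-variety with smooth connected stabiliser $H$. Let
$Y$ be the closure of $B\cdot z$ in $G\cdot z$ and let $V$ be the closure of
$H\cdot F$ in $\Fl(E)$. Then $Y$ is normal (resp.\ multiplicity-free) if and
only if $V$ is.
\end{lemma}

\begin{proof}
The preimages of $Y$ and $V$ under the smooth surjective maps
$g\mapsto g\cdot z$ and $g\mapsto g^{-1}B$ are both equal to $\overline{BH}$.
This settles normality. The successive raising maps of $\overline{BH}$ are the
pull-backs of those of $Y$, hence have the same degrees. We conclude by the
equivalence of (1) and (2).
\end{proof}

\section{A quadratic matrix and a vector}

Fix $q=t^2-\sigma t+\tau$, and set $R=\kk[t]/(q)$ and
$\cN_q(E)=\{y\in\End(E)\mid q(y)=0\}$. We show here that the $B$-orbit
closures in $\cN_q(E)\times E$ are multiplicity-free.

\subsection{Small summands}

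Let $\bb\subset\g$ be the algebra of endomorphisms preserving $F$. For
$y\in\cN_q(E)$ let $A(y)$ be the algebra of elements of $\bb$ commuting with
$y$. The stabiliser of $y$ in $B$ is $A(y)^\times$. The next lemma is a form of
the classification of orbits by link patterns \cite{BR} and by clans \cite{MO}.
We give a proof valid for every $q$ and every characteristic.

\begin{lemma}\label{lem-small}
For $y\in\cN_q(E)$, the identity is a sum of orthogonal idempotents of $A(y)$
of rank at most $2$. Moreover $B$ has finitely many orbits in $\cN_q(E)$.
\end{lemma}

\begin{proof}
Let $u$ span $F_1$. We construct an idempotent $\pi\in A(y)$ of rank at most
$2$ whose image $T$ contains $u$. There are three cases.

(a) The vector $u$ is not an eigenvector. Set $T=\langle u,yu\rangle$ and let
$j$ be minimal with $T\subset F_j$. Choose a linear form $\phi$ vanishing on
$F_{j-1}$ with $\phi(yu)=1$, and set $\psi=\phi\circ y$.

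(b) We have $yu=\lambda u$ and $u$ lies in the image of $y-\lambda$. Write
$u=(y-\lambda)w$ with $w\in F_j$ and $j$ minimal, and set
$T=\langle u,w\rangle$. Choose a linear form $\psi$ vanishing on
$(y-\lambda)F_{j-1}$ with $\psi(u)=1$, and set $\phi=\psi\circ(y-\lambda)$.

In both cases $T$ and $\langle\phi,\psi\rangle$ are $y$-stable, because
$q(y)=0$. Furthermore $\phi$ vanishes on $F_{j-1}$, we have
$T\cap\Ker\phi=F_1$, and $\psi(u)=1$. Hence $\Ker\phi\cap\Ker\psi$ is a
$y$-stable complement of $T$. Let $\pi$ be the projection onto $T$ along it.
From $\phi\circ\pi=\phi$ we get $\pi(F_{j-1})\subset F_1$, and
$\pi(F_k)\subset T\subset F_k$ for $k\ge j$. Thus $\pi\in A(y)$.

(c) We have $yu=\lambda u$ and $u$ does not lie in the image of $y-\lambda$.
Choose $\psi$ vanishing on this image with $\psi(u)=1$, and set $T=F_1$ and
$\pi=u\otimes\psi$.

In all cases $F_k=(F_k\cap T)\oplus(F_k\cap\Ker\pi)$ for every $k$. The first
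assertion follows by induction, applied to $\Ker\pi$ with its induced flag.
The vectors $u$, $yu$, $w$ produced along the way form, after reordering, a
basis adapted to $F$. Since each $\lambda$ is a root of $q$, there are only
finitely many possible matrices for $y$ in such a basis.
\end{proof}

A \emph{frame} of a finite-dimensional algebra $A$ is a complete set of
primitive orthogonal idempotents. By the Krull--Schmidt theorem any two frames
are conjugate under $A^\times$. So every frame $(e_i)_{i\in I}$ of $A(y)$ gives
a decomposition of $E$ into subspaces $T_i=e_iE$ of dimension at most $2$.

\subsection{Standard subvarieties}

Let $E=\bigoplus_{i\in I}T_i$ with $1\le\dim T_i\le2$, and write $m_i$ for the
components of $m\in E$. Given $J\subset I$ and linear isomorphisms
$\varphi_j:\kk^2\to T_j$ for $j\in J$, we call
\[
\Big\{(m_j)\in\bigoplus_{j\in J}T_j \ \Big|\
\dim\langle\varphi_j^{-1}(m_j)\mid j\in J\rangle\le1\Big\}
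\]
a \emph{scroll}. It is a cone of $2\times|J|$ matrices of rank at most one. For
$J=\{j\}$ it is the whole plane $T_j$.

\begin{defn}
A subvariety $W\subset E$ is \emph{standard} for the decomposition if there is
a partition of $I$ into blocks $J$ such that $W=\prod_JW_J$, where each $W_J$
is either a scroll in $\bigoplus_{j\in J}T_j$, or a linear subspace of $T_j$
with $J=\{j\}$.
\end{defn}

The bound $\dim T_i\le2$ is what makes the following lemma work.

\begin{lemma}\label{lem-move}
Let $W$ be standard, let $i,j\in I$ and let $a:T_i\to T_j$ be linear. Let $W'$
be the closure of the image of
\[
\mu:\A^1\times W\to E,\qquad (c,m)\mapsto m+c\,a(m_i).
\]
Then $W'$ is standard. If $W'\ne W$, the map $\mu:\A^1\times W\to W'$ is
birational.
\end{lemma}

\begin{proof}
Let $W_0$ be the projection of $W$ to $\bigoplus_{k\ne j}T_k$. It is standard,
with the partition obtained by deleting $j$. Over a dense open subset
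$U\subset W_0$, the variety $W$ is a vector subbundle $L$ of $U\times T_j$.
Indeed the fibre is constant if $\{j\}$ is a block, and otherwise it is a line
as soon as one of the other components in the block of $j$ is non-zero. The map
$\mu$ commutes with the projections to $W_0$. We shrink $U$ when needed.

Assume first that $i=j$. If $aL\subset L$ then $W'=W$. Otherwise $L$ has rank
one and $T_j=L\oplus aL$ at every point of $U$. The map $(c,l)\mapsto l+c\,al$
is then birational from $\A^1\times L$ to $U\times T_j$. So $\mu$ is birational
onto $W'=W_0\times T_j$, which is standard.

Assume now that $i\ne j$. Then $s=a(m_i)$ is a section of $U\times T_j$. If it
is a section of $L$ then $W'=W$. Otherwise we may assume that $s$ lies nowhere
in $L$, and $\mu$ maps $\A^1\times L$ isomorphically onto $L\oplus\kk s$. This
proves birationality. If $L\neq0$, then $L\oplus\kk s=U\times T_j$ and
$W'=W_0\times T_j$ is standard.

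There remains the case $L=0$. The projection of $W_0$ to $T_i$ is a linear
subspace $M$. If $\dim aM=1$, then $W'=W_0\times aM$. If $\dim aM=2$, then
$M=T_i$ is a plane and $a$ is an isomorphism. The factor $W_J$ with $i\in J$ is
then a scroll, possibly with $J=\{i\}$. We obtain $W'$ from $W_0$ by adding $j$
to this scroll, with $\varphi_j=a\circ\varphi_i$. In both cases $W'$ is
standard.
\end{proof}

\subsection{Stability under raising}

Let $y\in\cN_q(E)$. We say that $W\subset E$ is \emph{$y$-standard} if it is
$A(y)^\times$-stable and standard for the decomposition given by some frame of
$A(y)$. As frames are conjugate, it is then standard for every frame. For such
a $W$ we set
\[
Y(y,W)=\overline{B\cdot(\{y\}\times W)}\subset\cN_q(E)\times E .
\]

\begin{prop}\label{prop-raise}
Let $P$ be a minimal parabolic subgroup raising $Y=Y(y,W)$. Then the raising
map is birational, and $PY=Y(y^+,W^+)$ for some $y^+\in\cN_q(E)$ and some
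$y^+$-standard $W^+$.
\end{prop}

\begin{proof}
Let $\pp\supset\bb$ be the algebra with unit group $P$. Set $A=A(y)$, let $A'$
be the algebra of elements of $\pp$ commuting with $y$, and let $W'$ be the
closure of $A'^{\times}W$. The parts of $P\times^BY$ and of $PY$ lying over
$P\times^B(B\cdot y)$ and over $P\cdot y$ are dense open subsets, isomorphic to
$P\times^{A^\times}W$ and to $P\times^{A'^\times}W'$. On these subsets the
raising map is induced by
\[
\rho:A'^{\times}\times^{A^\times}W\to W'.
\]
Since $\dim\pp/\bb=1$, we have $\dim A'/A\le1$.

\emph{Case $A'=A$.} Here $W'=W$ and $\rho$ is an isomorphism. By Lemma
\ref{lem-small} there is $p\in P$ such that the $B$-orbit of $y^+=pyp^{-1}$ is
dense in $P\cdot y$. Then $PY=Y(y^+,pW)$, provided that $pW$ is
$y^+$-standard. To check this, set $A^+=p^{-1}A(y^+)p$. This is a subalgebra of
$A'=A$, so its units preserve $W$. A frame of $A^+$ consists of idempotents of
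rank at most $2$, and it can be refined to a frame of $A$. The decomposition
given by the former is thus obtained from the one given by the latter by
merging some pairs of lines. A line belongs to no scroll, and a product of
subspaces of two lines is a subspace of their sum. Hence $W$ is standard for
the frame of $A^+$, as required.

\emph{Case $A'\neq A$.} Here $\dim B\cdot y=\dim P\cdot y$, so $B\cdot y$ is
dense in $P\cdot y$. Let $(e_i)$ be a frame of $A$. As
$A'=\bigoplus_{i,j}e_jA'e_i$, there are $i,j$ and an element $a\in e_jA'e_i$
which is not in $A$. Let $F_k$ be the member of $F$ that $P$ does not preserve,
so that $P/B=\mathbb{P}(F_{k+1}/F_{k-1})$. Since $a$ does not preserve $F_k$,
the rational map $c\mapsto(1+ca)B$ from $\A^1$ to $P/B$ has degree one. It
factors through the open subset $A'^\times/A^\times$ of $P/B$. Therefore
$(c,m)\mapsto[1+ca,m]$ is a birational map from $\A^1\times W$ to
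$A'^\times\times^{A^\times}W$, and its composition with $\rho$ is the map $\mu$
of Lemma \ref{lem-move}.

By that lemma $W'$ is standard. It is $A^\times$-stable, hence $y$-standard,
and $PY=Y(y,W')$. Finally $W'\ne W$ because $P$ raises $Y$, so $\mu$ and $\rho$
are birational.
\end{proof}

\begin{cor}\label{cor-pairs-mf}
Let $(y,m)\in\cN_q(E)\times E$ and let $P\supset B$ be any parabolic subgroup.
Then $\overline{P\cdot(y,m)}$ is multiplicity-free.
\end{cor}

\begin{proof}
By Proposition \ref{prop-raise}, all the varieties $Y(y,W)$ are
multiplicity-free. With $A=A(y)$, the closure of $A^\times m$ is the linear
space $Am=\bigoplus_ie_iAm$, which is $y$-standard. Thus
$\overline{B\cdot(y,m)}=Y(y,Am)$. We reach $\overline{P\cdot(y,m)}$ from this
variety by raising it, as long as possible, with minimal parabolic subgroups
contained in $P$.
\end{proof}

\section{Singularities along the smaller $G$-orbits}

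Theorem \ref{thm-brion} and Corollary \ref{cor-pairs-mf} control an orbit
closure inside its own $G$-orbit. We now pass to the full closure.

\subsection{Direct summands}

We shall use the following fact twice.

\begin{lemma}\label{lem-summand}
Let $S\subset S'$ be domains essentially of finite type over $\kk$, with $S$ a
direct summand of $S'$ as an $S$-module. If $S'$ is normal, so is $S$. In
characteristic zero, if $S'$ has rational singularities, so does $S$.
\end{lemma}

\begin{proof}
Let $r:S'\to S$ be an $S$-linear retraction. If $a,b\in S$ and $a/b$ is
integral over $S$, then $a=bc$ with $c\in S'$, hence $a=b\,r(c)$ and
$a/b\in S$. The second assertion is Boutot's theorem \cite{Boutot}.
\end{proof}

\subsection{Orbit closures as retracts}

\begin{thm}\label{thm-pairs}
Let $z\in\cN_q(E)\times E$ and let $P$ be a parabolic subgroup of $G$. The
closure $Z$ of $P\cdot z$ in $\g\times E$ is normal. In characteristic zero it
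has rational singularities.
\end{thm}

\begin{proof}
Set $\widetilde E=R\oplus E\oplus E$. An element of $\cN_q(\widetilde E)$ is an
$R$-module structure on $\widetilde E$. Let
$\Omega\subset\cN_q(\widetilde E)\times\widetilde E$ be the set of pairs for
which the module is free and the vector is part of a basis. This is a single
orbit of $\GL(\widetilde E)$. For $(y,m)\in\cN_q(E)\times E$ define
\[
s(y,m)=(\widetilde y,\widetilde m),\qquad
\widetilde y=\begin{pmatrix} t&0&0\\ 0&\sigma-y&1\\ 0&0&y\end{pmatrix},\qquad
\widetilde m=\begin{pmatrix}1\\0\\m\end{pmatrix}.
\]
We have $q(\widetilde y)=0$, because $q(\sigma-y)=q(y)=0$ and
$(\sigma-y)+y=\sigma$. Let $b_1,\dots,b_n$ be a basis of $E$. Since
$\widetilde y(0,0,b_k)=(0,b_k,yb_k)$, the $n+1$ vectors $\widetilde m$ and
$(0,0,b_k)$ generate $\widetilde E$ over $R$. As $\dim\widetilde E=2(n+1)$, they
form an $R$-basis. So $s$ maps the \emph{whole} of $\cN_q(E)\times E$ into
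$\Omega$.

Let $K=R\oplus E\oplus0$ and identify $\widetilde E/K$ with $E$. Let
$\widetilde P$ be the parabolic subgroup of $\GL(\widetilde E)$ formed by the
elements which preserve $K$ and act on the quotient by an element of $P$. Let
$\widetilde Z$ be the closure of $\widetilde P\cdot s(z)$ in $\Omega$. By
Corollary \ref{cor-pairs-mf} and Theorem \ref{thm-brion}, applied to
$\widetilde E$, this variety is normal, and it has rational singularities in
characteristic zero.

The map $s$ is equivariant for the homomorphism $P\to\widetilde P$ sending $p$
to $(1,p,p)$. Hence $s(Z)\subset\widetilde Z$. In the other direction, for every
point of $\widetilde Z$ the matrix preserves $K$, as this is a closed condition.
Passing to $\widetilde E/K$ defines a morphism $r:\widetilde Z\to\g\times E$. It
maps $\widetilde P\cdot s(z)$ onto $P\cdot z$, so $r(\widetilde Z)\subset Z$.
Clearly $r\circ s$ is the identity of $Z$. Thus, for every $z'\in Z$, the
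composition
\[
\cO_{Z,z'}\xrightarrow{\,r^*\,}\cO_{\widetilde Z,s(z')}
\xrightarrow{\,s^*\,}\cO_{Z,z'}
\]
is the identity. Lemma \ref{lem-summand} concludes the proof.
\end{proof}

\section{Almost quadratic matrices}

We now prove Theorem \ref{intro-main} and one half of Theorem \ref{intro-mf}.
Throughout this section $x\in\g$ satisfies $\rk q(x)\le1$.

\subsection{Bordering}

If $q(x)\ne0$, write $q(x)=v\otimes\phi$ with $v\in E$ and $\phi\in E^*$. Since
$x$ commutes with $q(x)$, there is $\lambda\in\kk$ with
\[
xv=\lambda v,\qquad \phi\circ x=\lambda\phi,\qquad \phi(v)=q(\lambda).
\]
The last equality comes from evaluating $q(x)$ at $v$. If $q(x)=0$, the same
relations hold with $v=0$, $\phi=0$ and $\lambda$ a root of $q$. Set
$\widehat E=E\oplus\kk e$ and
\[
\widehat x=\begin{pmatrix}x&v\\-\phi&\sigma-\lambda\end{pmatrix}.
\]
Using $q(\sigma-\lambda)=q(\lambda)$ we find
\[
q(\widehat x)=\begin{pmatrix}
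q(x)-v\otimes\phi& xv-\lambda v\\
\lambda\phi-\phi\circ x& q(\lambda)-\phi(v)\end{pmatrix}=0.
\]

We view $G$ as the subgroup of $\GL(\widehat E)$ preserving $E$ and fixing $e$.
Let $N\subset\GL(\widehat E)$ be the subgroup fixing $E$ pointwise. The map
$h\mapsto he$ is an isomorphism from $N$ to $\widehat E\smallsetminus E$. For a
parabolic subgroup $P$ of $G$, the group $\widehat P=N\rtimes P$ is a parabolic
subgroup of $\GL(\widehat E)$. In particular $\widehat B$ is a Borel subgroup,
and $\widehat P/\widehat B=P/B$ when $P\supset B$.

For a $B$-stable subvariety $X\subset\cN_q(\widehat E)$, let $X^\sharp$ be the
closure of $N\cdot(X\times\{e\})$ in $\cN_q(\widehat E)\times\widehat E$. It is
$\widehat B$-stable, and the action of $N$ gives an isomorphism
\begin{equation}\label{eq-slice}
N\times X\ \simeq\ \{(y,m)\in X^\sharp\mid m\notin E\}.
\end{equation}
For $P\supset B$ and $X=\overline{P\cdot\widehat x}$ we have
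$X^\sharp=\overline{\widehat P\cdot(\widehat x,e)}$.

\subsection{Closures in the Lie algebra}

\begin{thm}\label{thm-main}
For every parabolic subgroup $P$ of $G$, the closure $Y$ of $P\cdot x$ in $\g$
is normal. In characteristic zero it has rational singularities.
\end{thm}

\begin{proof}
We may assume $P\supset B$. Let $X=\overline{P\cdot\widehat x}$. By Theorem
\ref{thm-pairs} and \eqref{eq-slice}, the affine variety $X$ is normal, with
rational singularities in characteristic zero. Its points have the form
\[
\begin{pmatrix}x'&v'\\-\phi'&\sigma-\lambda\end{pmatrix}
\qquad\text{with}\quad v'\otimes\phi'=q(x').
\]
The map sending such a point to $x'$ is a dominant morphism $X\to Y$, so
$\kk[Y]$ is the subalgebra of $\kk[X]$ generated by the entries of $x'$.

A scalar $c\in\kk^\times\subset P$ acts on $X$ by
$(x',v',\phi')\mapsto(x',cv',c^{-1}\phi')$. This defines a $\mathbb{Z}$-grading
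of $\kk[X]$, whose part of degree zero is generated by the entries of $x'$ and
the products $v'_i\phi'_j$. These products are the entries of $q(x')$. Hence
$\kk[Y]$ is the part of degree zero of $\kk[X]$, which is a direct summand. We
conclude by Lemma \ref{lem-summand}.
\end{proof}

\subsection{Orbit closures of the centraliser}

\begin{prop}\label{prop-mf}
Every orbit closure of $C_G(x)$ in $\Fl(E)$ is multiplicity-free.
\end{prop}

\begin{proof}
Since the flag $F$ is arbitrary, it is enough to treat the orbit of $F$. Let
$X\subset\cN_q(\widehat E)$ be a $B$-stable subvariety and let $P$ be a minimal
parabolic subgroup of $G$ raising $X$. Then $\widehat PX^\sharp=(PX)^\sharp$. By
\eqref{eq-slice}, over the open set where $m\notin E$, the raising map
$\widehat P\times^{\widehat B}X^\sharp\to(PX)^\sharp$ is the product of
$P\times^BX\to PX$ with the identity of $N$. By descending induction on the
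dimension, $X$ is multiplicity-free whenever $X^\sharp$ is. Corollary
\ref{cor-pairs-mf} thus shows that $\overline{B\cdot\widehat x}$ is
multiplicity-free.

Let $H$ be the stabiliser of $\widehat x$ in $G$. It is defined by the equations
$hx=xh$, $hv=v$ and $\phi\circ h=\phi$. By Lemma \ref{lem-transfer}, the variety
$\overline{H\cdot F}$ is multiplicity-free. Any $h\in C_G(x)$ commutes with
$v\otimes\phi$, so $hv=cv$ and $\phi\circ h=c\phi$ for some $c\in\kk^\times$.
Therefore $C_G(x)=\kk^\times H$, and $C_G(x)\cdot F=H\cdot F$.
\end{proof}

\section{The remaining conjugacy classes}

In this section $x$ is not almost quadratic. Write the $\kk[t]$-module $E$ as
$\bigoplus_i\kk[t]/(f_i)$, where $f_{i+1}$ divides $f_i$. For any polynomial $q$
we have
\[
\rk q(x)=\sum_i\big(\deg f_i-\deg\gcd(f_i,q)\big).
\]
If $\deg f_1\le2$, a quadratic multiple of $f_1$ kills $x$. If $\deg f_1=3$ and
$\deg f_2\le2$, a quadratic $q$ with $f_2\mid q\mid f_1$ satisfies $\rk q(x)=1$.
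Hence either $\deg f_1\ge4$, or $f_1=f_2$ has degree $3$.

\subsection{Reduction to dimension $4$}

Let $(*)$ denote either normality or the property of being multiplicity-free.

\begin{lemma}\label{lem-fibre}
Let $H=C_G(x)$, let $\xi$ be a partial flag with stabiliser $H_\xi$ in $H$, and
let $\Fl_\xi$ be the variety of complete flags refining $\xi$. If all $H$-orbit
closures in $\Fl(E)$ satisfy $(*)$, then so do all $H_\xi$-orbit closures in
$\Fl_\xi$.
\end{lemma}

\begin{proof}
Let $V\subset\Fl_\xi$ be an $H_\xi$-stable subvariety. The part of
$\overline{HV}$ lying over the orbit $H\cdot\xi$ is open and isomorphic to
$H\times^{H_\xi}V$. So $V$ is normal if $\overline{HV}$ is. If $k$ is not the
dimension of a member of $\xi$, this description shows that $p_k$ has the same
degree on $V$ and on $\overline{HV}$. Moreover $p_k^{-1}p_k(\overline{HV})$ is
the closure of $H\cdot p_k^{-1}p_k(V)$. By condition (3) of Subsection
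\ref{sub-flag} and descending induction, $V$ is multiplicity-free if
$\overline{HV}$ is. Finally, $\overline{HV}$ is an orbit closure when $V$ is one.
\end{proof}

\begin{prop}\label{prop-four}
Assume that all $C_G(x)$-orbit closures in $\Fl(E)$ satisfy $(*)$. Then the same
holds for some cyclic endomorphism $\epsilon$ of a space of dimension $4$. If
$x$ is nilpotent, $\epsilon$ can be chosen nilpotent.
\end{prop}

\begin{proof}
Let $E=E_1\oplus E_2$ be an $x$-stable decomposition. The stabiliser of $E_1$ in
$C_G(x)$ acts on $\Fl(E_1)\times\Fl(E/E_1)$ through the product of the
centralisers of the two restrictions of $x$. Its orbit closures are products,
and $(*)$ passes to the factors of a product. By Lemma \ref{lem-fibre} we may
therefore replace $E$ by a direct summand. This leaves two cases.

Suppose that $E=\kk[t]/(f_1)$ with $\deg f_1\ge4$. The centraliser is the unit
group of this ring, and it preserves every submodule. Take for $\xi$ a chain of
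submodules of dimensions $4,5,\dots,\deg f_1$. The smallest one is cyclic, and
every automorphism of it is induced by a unit of $\kk[t]/(f_1)$. We take for
$\epsilon$ the restriction of $x$ to this submodule.

Suppose that $E=Su\oplus Su'$ is free of rank $2$ over $S=\kk[t]/(f_1)$, with
$\deg f_1=3$. Let $\theta:S\to\kk$ be the coefficient of $t^2$ in the basis
$1,t,t^2$. Its kernel contains no non-zero ideal. Define $S$-linear maps
$\Phi:E\to S$ and $\epsilon:E\to E$ by
\[
\Phi(u)=t,\quad\Phi(u')=1,\qquad \epsilon(u)=0,\quad\epsilon(u')=tu'-u.
\]
Let $\xi$ be the flag $\kk u\subset\Ker(\theta\circ\Phi)$. An $S$-linear
automorphism $h$ preserves $\xi$ if and only if $hu=cu$ and $\Phi\circ h=c'\Phi$
for some scalars $c,c'$. Evaluating at $u$ gives $c=c'$. Since
$\Ker\Phi=S(tu'-u)$, the condition means that $h\in\kk+S\epsilon$. As
$\epsilon^2=t\epsilon$, this algebra is $\kk[\epsilon]$, of dimension $4$. The
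vectors $\epsilon^k(u')$ for $0\le k\le3$ are
\[
u',\qquad tu'-u,\qquad t^2u'-tu,\qquad t^3u'-t^2u,
\]
and they give a basis of $\Ker(\theta\circ\Phi)/\kk u$. So $\epsilon$ induces a
cyclic endomorphism of this space, and $H_\xi$ acts on it as the full
centraliser of that endomorphism. If $f_1=t^3$, then $\epsilon^4=t^3\epsilon=0$.

In both cases Lemma \ref{lem-fibre} gives the result.
\end{proof}

\subsection{Cyclic endomorphisms in dimension $4$}

Let $\epsilon$ be a cyclic endomorphism of $\kk^4$. Its centraliser acts
transitively on the cyclic vectors $w$. Hence the flags
\[
\langle w\rangle\subset\langle w,\epsilon w\rangle\subset
\langle w,\epsilon w,\epsilon^2w\rangle
\]
form an orbit of dimension $3$. We write $\Pi$ for its closure.

\begin{lemma}\label{lem-notmf}
The variety $\Pi$ is not multiplicity-free.
\end{lemma}

\begin{proof}
For $w$ cyclic, $\langle w\rangle$ is the only line of the plane
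$\langle w,\epsilon w\rangle$ that $\epsilon$ maps into this plane. The image
$D$ of $\Pi$ in $\Gr(2,4)$ is therefore a divisor. Suppose that $D$ lies in a
hyperplane section. Then there is a non-zero alternating form $\omega$ with
$\omega(w,\epsilon w)=0$ for all $w$. Polarising, we get
$\omega(\epsilon w,w')=\omega(w,\epsilon w')$. So for $i\le j$ the scalar
$\omega(\epsilon^iw,\epsilon^jw)$ has the form $\omega(w',w')$ or
$\omega(w',\epsilon w')$, and it vanishes. Taking $w$ cyclic gives $\omega=0$, a
contradiction.

The class of $D$ is thus at least twice the class of the Schubert divisor.
Exactly one Schubert class of dimension $3$ has non-zero push-forward to
$\Gr(2,4)$, and it maps to the class of the Schubert divisor. Its coefficient in
$[\Pi]$ is at least $2$.
\end{proof}

Proposition \ref{prop-four} and Lemma \ref{lem-notmf} give the second half of
Theorem \ref{intro-mf}.

\begin{thm}\label{thm-converse}
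If $x$ is not almost quadratic, some orbit closure of $C_G(x)$ in $\Fl(E)$ is not
multiplicity-free. \qed
\end{thm}

When $\epsilon$ is nilpotent, $\Pi$ is the Peterson variety of $\GL_4$. Kostant
\cite{Kostant} showed that it is not normal over $\mathbb{C}$ (see also
\cite{IY}). The following computation works in every characteristic.

\begin{lemma}\label{lem-peterson}
If $\epsilon$ is nilpotent, $\Pi$ is singular in codimension one.
\end{lemma}

\begin{proof}
Identify $\kk^4$ with $\kk[\epsilon]/(\epsilon^4)$ and set
$w=\alpha+\beta\epsilon+\epsilon^2+\gamma\epsilon^3$. For $\beta\gamma\ne1$,
consider the flag
\[
\langle w\rangle\subset\langle w,\epsilon w\rangle\subset
\langle w,\epsilon w,1-\delta\epsilon\rangle .
\]
This gives an open chart, with coordinates $\alpha,\beta,\gamma,\delta$, on the
closed set of flags $F'$ with $\epsilon F'_1\subset F'_2$, which contains $\Pi$.
Such a flag lies in the open orbit of $\Pi$ if and only if $\alpha\neq0$ and
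$\det(w,\epsilon w,\epsilon^2w,1-\delta\epsilon)=0$. The latter equation reads
\[
\beta^3-2\alpha\beta+(\gamma-\delta)\alpha^2+\delta\alpha\beta^2=0 .
\]
This polynomial has degree one in $\gamma$, with leading coefficient $\alpha^2$,
and it is not divisible by $\alpha$. It is therefore irreducible, and it defines
$\Pi$ in the chart. It lies in the ideal $(\alpha,\beta)^2$, so the threefold
$\Pi$ is singular along the surface $\alpha=\beta=0$.
\end{proof}

\begin{cor}\label{cor-nilp}
Let $x$ be nilpotent with $\rk x^2\ge2$. Then $x$ has a conjugate $x'$ such that
the closure of $B\cdot x'$ in $\g$ is not normal.
\end{cor}

\begin{proof}
The matrix $x$ has a Jordan block of size at least $4$ or two blocks of size
$3$, so it is not almost quadratic. By Proposition \ref{prop-four} and Lemma
\ref{lem-peterson}, some orbit closure of $C_G(x)$ in $\Fl(E)$ is not normal.
After replacing $x$ by a conjugate $x'$, we may assume that it is the closure of
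the orbit of $F$. By Lemma \ref{lem-transfer}, the open subset
$\overline{B\cdot x'}\cap G\cdot x'$ of $\overline{B\cdot x'}$ is not normal.
\end{proof}

\end{document}
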